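\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Prep}{Prep}
\DeclareMathOperator{\lc}{lc}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\disc}{\mathbb{D}}
\begin{document}

\title[Uniform bounds for simultaneously preperiodic points]{Uniform bounds of optimal growth for simultaneously preperiodic points in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an algebraically closed field of characteristic $p$, let $f\in L[X]$ have degree $d\ge2$, and let $\alpha,\beta\in L$. We prove that either $\alpha$ and $\beta$ are preperiodic under $f(X)+\lambda$ for exactly the same parameters $\lambda$, or they are simultaneously preperiodic for at most $d^{O(1+v_p(d)\log p)}$ parameters, and we determine when the first alternative holds. For every $p$, the exponent is optimal up to a constant factor. In particular, the bound $d^{O(\log d)}$ always holds, while no bound polynomial in $d$ does. For $f\in\overline{\mathbb F}_p[X]$ and $d\ge3$, we obtain the bound $\max(5d^2,d^3)$.
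\end{abstract}
\maketitle

\section{Introduction}\label{Sec1}

Throughout, $L$ denotes an algebraically closed field of characteristic $p>0$, and $k=\overline{\F}_p\subseteq L$. Given $f\in L[X]$ of degree $d\ge2$, we consider the family $f_\lambda(X):=f(X)+\lambda$ and its iterates $f_\lambda^n$. For $\alpha,\beta\in L$, put
\begin{equation*}
\PP_f(\alpha):=\{\lambda\in L:\alpha\text{ has finite orbit under }f_\lambda\},\quad
\Prep(f;\alpha,\beta):=\PP_f(\alpha)\cap\PP_f(\beta).
\end{equation*}
Write $D_Yf(X):=f(X+Y)-f(X)$ and $\Delta_f:=f-f(0)$. Extending the notation of Lee and Nam \cite{LN26} to arbitrary coefficients, let
\begin{equation*}
G_f:=\{c\in L:D_cf\in L\},\quad
E_f:=\{c\in L:\Delta_f^n(c)\in G_f\text{ for all }n\ge0\}.
\end{equation*}
We say that $(f,\alpha,\beta)$ is \emph{isotrivial} if some $\varphi\in L[X]$ of degree one satisfies $\varphi\circ f\circ\varphi^{-1}\in k[X]+L$ and $\varphi(\alpha),\varphi(\beta)\in k$. If $\Delta_f$ is an additive polynomial, then $f_\lambda^n(\beta)-f_\lambda^n(\alpha)=\Delta_f^n(\beta-\alpha)$ does not depend on $\lambda$, so $\PP_f(\alpha)$ and $\PP_f(\beta)$ are equal or disjoint. Only the non-additive case therefore needs attention.

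Baker and DeMarco \cite{BD11} showed that two complex numbers $\alpha,\beta$ with $\alpha^d\ne\beta^d$ are simultaneously preperiodic under $X^d+\lambda$ for only finitely many $\lambda$. In characteristic $p$, this family was treated by Ghioca \cite{Ghi26}, and further polynomials over $k$ by Ghioca and Hsia \cite{GH26} and by Lee and Nam \cite{LN25}. The case $f\in k[X]$ was completed in \cite[Theorem 1.1]{LN26}: if $\Delta_f$ is non-additive, then $\Prep(f;\alpha,\beta)$ is finite unless $\alpha,\beta\in k$ or $f(\beta)-f(\alpha)\in E_f$. These results give no bound for the size of the finite set.

Over $\mathbb C$, Fu \cite{Fu26} obtained a bound depending only on $d$ for the family $X^d+\lambda$, building on the work of DeMarco, Krieger and Ye \cite{DKY20}. For the related problem of common preperiodic points of two complex polynomials, Gong and Yap \cite{GY26} recently proved a uniform bound. They use a local rigidity theorem in residue characteristic zero, and point out that it fails for wild polynomials. Our main result removes the hypothesis $f\in k[X]$ from the theorem of Lee and Nam and replaces finiteness by a uniform bound.

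\begin{theorem}\label{thm11}
There is an effectively computable absolute constant $c_0$ with the following property. Let $f\in L[X]$ have degree $d\ge2$, assume that $f-f(0)$ is non-additive, and let $\nu=v_p(d)$ be the exponent of $p$ in $d$. Then for all $\alpha,\beta\in L$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $|\Prep(f;\alpha,\beta)|>d^{\,c_0(1+\nu\log p)}$;
\item $\PP_f(\alpha)=\PP_f(\beta)$;
\item $(f,\alpha,\beta)$ is isotrivial or $f(\beta)-f(\alpha)\in E_f$.
\end{enumerate}
\end{theorem}

The bound is polynomial in $d$ when $p\nmid d$, and it is $d^{O(\log d)}$ in all cases, uniformly in $p$. One might expect a polynomial bound in general, but the growth of the exponent is unavoidable. Let $B_p(d)$ be the largest finite value of $|\Prep(f;\alpha,\beta)|$, taken over all $L$ of characteristic $p$, all $f\in L[X]$ of degree $d$ and all $\alpha,\beta\in L$.

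\begin{theorem}\label{thm12}
Let $d\ge4$ and $\nu=v_p(d)$. Then $B_p(d)\ge\max(d-2,d^{\nu-2})$, and $B_p(d)\ge d^\nu$ if $d$ is not a power of $p$. Consequently,
\begin{equation*}
\frac{1+\nu}{8}\le\frac{\log B_p(d)}{\log d}\le c_0(1+\nu\log p).
\end{equation*}
\end{theorem}

Thus, for each $p$, the order of magnitude of $\log B_p(d)$ is exactly $(1+v_p(d))\log d$. In the setting of \cite{LN26}, much smaller bounds hold.

\begin{theorem}\label{thm13}
Let $f\in k[X]$ have degree $d\ge3$, with $f-f(0)$ non-additive. Let $\alpha,\beta\in L$ be not both in $k$, and suppose that $e:=f(\beta)-f(\alpha)\notin E_f$. Then $|\Prep(f;\alpha,\beta)|<5d^2$ if $e\notin k$, and $|\Prep(f;\alpha,\beta)|<d^3$ if $e\in k$. In the latter case the set is empty unless $\deg D_ef=1$.
\end{theorem}

Even here the bound has to grow with $d$.

\begin{example}\label{exmp14}
Let $d=p^n-1\ge3$ and $f(X)=X^d$. Take $\alpha\notin k$ and $\beta$ with $\beta^d=\alpha^d+\alpha$. For $\zeta\in\F_{p^n}\setminus\{0,-1\}$ and $\lambda=\zeta\alpha-\alpha^d$, the point $\zeta\alpha$ is fixed by $f_\lambda$, and $f_\lambda(\alpha)=f_\lambda^2(\beta)=\zeta\alpha$. Hence $|\Prep(f;\alpha,\beta)|\ge d-1$.
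\end{example}

We do not know whether a linear bound holds in Theorem \ref{thm13}, nor whether the factor $\log p$ can be dropped from Theorem \ref{thm11}.

We write $\lc H$ for the leading coefficient of a polynomial $H$ and $H^{[i]}$ for its $i$-th Hasse derivative. Roots are counted with multiplicity.

As in \cite{LN26}, we study the polynomials $P_n(T)=f_T^n(\beta)-f_T^n(\alpha)$. Subsection \ref{Sub22} shows that their degrees obey a linear recurrence after a bounded number of steps. Subsection \ref{Sub23} shows that many common parameters force the local heights of $\alpha$ and $\beta$ to be close. In Subsection \ref{Sub31}, the product formula then yields a place at which the roots of $P_n$ are exactly equidistributed among certain discs, and the smallest of these discs leads to a contradiction. Theorems \ref{thm12} and \ref{thm13} are proved in Subsection \ref{Sub32} and Section \ref{Sec4}.

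\section{Degree and height estimates}\label{Sec2}

\subsection{Normalization}\label{Sub21}

Assume that $f-f(0)$ is non-additive. Conjugating by $X\mapsto a(X-\alpha)$, where $a^{d-1}=\lc f$, multiplies $f(\beta)-f(\alpha)$, $G_f$ and $E_f$ by $a$. After translating the parameter, we may therefore assume until the end of Subsection \ref{Sub31} that $f$ is monic, $f(0)=0$ and $\alpha=0$. The triple is then isotrivial exactly when $f\in k[X]$ and $\beta\in k$. For $n\ge1$, put
\begin{equation*}
e:=f(\beta),\quad U_n:=f_T^n(0),\quad V_n:=f_T^n(\beta),\quad P_n:=V_n-U_n,\quad N_n:=d^{n-1}.
\end{equation*}
The polynomials $U_n,V_n\in L[T]$ are monic of degree $N_n$, with $U_1=T$ and $V_1=T+e$. Moreover, $P_{n+1}=(D_{P_n}f)(U_n)$ is divisible by $P_n$.

\begin{lemma}\label{lem21}
In Theorem \ref{thm11}, (iii) implies (ii), and (ii) implies that $\Prep(f;0,\beta)$ is infinite. If $e\notin E_f$, then $P_n\notin L$ for some $n\le\nu+2$.
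\end{lemma}

\begin{proof}
The identity $D_{c+c'}f(X)=D_cf(X+c')+D_{c'}f(X)$ shows that $G_f$ is an $\F_p$-vector space on which $\Delta_f$ is linear. If $d\ne p^\nu$, the coefficient of $X^{d-p^\nu}$ in $D_Yf$ has degree $p^\nu$ in $Y$. If $d=p^\nu$, some positive power of $X$ has a nonzero coefficient, of degree less than $d$ in $Y$. In both cases $|G_f|\le p^\nu$.

In the isotrivial case, $\PP_f(0)=\PP_f(\beta)=k$. If $e\in E_f$, then all $P_n=\Delta_f^{n-1}(e)$ lie in the finite set $G_f$, and (ii) follows again. Since $U_{n+m}\equiv U_m\pmod{U_n}$, we have $\gcd(U_n,U_{n'})=T$ for distinct primes $n,n'$. So $U_n$ has a nonzero root for all primes $n$ with at most one exception, and these roots are distinct. Hence $\PP_f(0)$ is infinite.

If $e,\Delta_f(e),\ldots,\Delta_f^\nu(e)$ all lie in $G_f$, they are linearly dependent, so their span is $\Delta_f$-stable and $e\in E_f$. Otherwise $P_n\in L\setminus G_f$ for some $n\le\nu+1$, and then $P_{n+1}\notin L$.
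\end{proof}

\subsection{Cancellation in the degree recurrence}\label{Sub22}

We start from the recurrence of \cite[Subsection 2.3]{LN26}. Write $f=\sum_ic_iX^{d_i}$ with $c_i\ne0$, and $d_i=q_is_i$ with $q_i=p^{v_p(d_i)}$. Set $A_i:=d_i-q_i$ and
\begin{equation*}
\sigma:=\max_{q_i<d}\frac{A_i}{d-q_i}\in(0,1].
\end{equation*}
Let $b\le d-1$ be the denominator of $\sigma$. Among the indices with $A_i+q_i\sigma=d\sigma$, let $\kappa$ be the one with the least $q_i$, and put $q:=q_\kappa$ and $c_*:=c_\kappa s_\kappa\ne0$. If $d$ is not a power of $p$, then $\sigma=1$ and $q=p^\nu$. Otherwise $\sigma<1$ and $q\le d/p$. Note that
\begin{equation}\label{eq2a}
i+l\sigma\le d\sigma\quad\text{for every monomial }X^iY^l\text{ of }D_Yf(X),
\end{equation}
and that the terms $Y^d$ and $c_*X^{A_\kappa}Y^q$ give equality.

When $P_n\ne0$, put $\theta_n:=\deg P_n/N_n<1$, $\tau_n:=\sigma-\theta_n$ and $u_n:=\lc P_n$. The summand $c_i(V_n^{d_i}-U_n^{d_i})$ of $P_{n+1}$ has degree $N_n(A_i+q_i\theta_n)$ and leading coefficient $c_is_iu_n^{q_i}$. By induction, $0<\tau_n\le1$.

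Call $\theta<1$ a \emph{break} if $\max_i(A_i+q_i\theta)$ is attained more than once. A break has the form $(A_i-A_j)/(q_j-q_i)$ with $q_i<q_j$, so its denominator is prime to $p$. If $\theta_n$ is not a break, then $P_{n+1}\ne0$ and $\tau_{n+1}\le(q/d)\tau_n$. For $\sigma-1/(bq)<\theta<\sigma$, the maximum is attained at $\kappa$ alone. Therefore
\begin{equation}\label{eq2b}
\tau_n<\frac1{bq}\quad\Rightarrow\quad\tau_{n+1}=\frac qd\,\tau_n\ \text{ and }\ u_{n+1}=c_*u_n^q.
\end{equation}

In \cite{LN26}, cancellation at breaks is excluded by a valuation that is trivial on the coefficients of $f$. No such valuation is available to us. We use Runge's method \cite{Run87} instead, comparing polynomial parts of Laurent series.

\begin{lemma}\label{lem22}
If $P_n\notin L$, then $P_{n+1}\notin L$.
\end{lemma}

\begin{proof}
Since $P_n\mid P_{n+1}$, it suffices to exclude $f(U_n)=f(V_n)$. Suppose that this holds. Then $n\ge2$ and $\theta_n\in(0,1)$ is a break, so its denominator has a prime factor $\ell\ne p$. For a monic polynomial $H$ of degree divisible by $\ell$, let $H^\flat$ be the polynomial part of the monic Laurent series $H^{1/\ell}$ at infinity. We have $(H\circ Q)^\flat=H^\flat\circ Q$ for every monic nonconstant $Q$.

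We use the polynomial form of L\"uroth's theorem: a field between $L$ and $L(T)$ that contains a nonconstant polynomial equals $L(w)$ for a monic polynomial $w$, and $L(w)\cap L[T]=L[w]$. It gives monic polynomials $\phi,\chi,w,\pi$ such that
\begin{equation*}
\{\varphi\in L(X):\varphi(U_n)=\varphi(V_n)\}=L(\phi),\quad f=\chi\circ\phi,\quad L(U_n,V_n)=L(w),\quad U_n=\pi(w).
\end{equation*}
Since $P_n\in L[w]$, the prime $\ell$ divides $\deg\pi$, and hence $d$. It does not divide $\deg\phi$, for otherwise $\phi^\flat\in L(\phi)$. Thus $\ell\mid\deg\chi$. Also $\deg\pi=[L(U_n,V_n):L(U_n)]\le\deg\phi$, so $N_n\ge d\ge\ell^2\ge4$.

With $z:=\phi(U_{n-1})$, we have $\pi(w)=\chi(z)+T$. In particular, $L(w,z)=L(T)$. The $\ell$-th roots of $\pi(w)$ and $\chi(z)$ differ by a series of degree $1-N_n(1-1/\ell)<0$, so $\pi^\flat(w)=\chi^\flat(z)$. This gives the contradiction
\begin{equation*}
\deg\phi\le\deg z=[L(w,z):L(z)]\le\deg\pi^\flat<\deg\phi.\qedhere
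\end{equation*}
\end{proof}

\begin{proposition}\label{prop23}
Suppose that $e\notin E_f$, and put $m:=1+\lceil\nu\log_2p\rceil$. Then $P_n\ne0$ and $\tau_n<1/(bq)$ for all $n\ge5m+2$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem21} and \ref{lem22}, $P_n\notin L$ for $n\ge\nu+2$. If $d=p^\nu$, then for such $n$ the number $\theta_n\in(0,1)\cap\mathbb Z[1/p]$ is not a break. Hence $\tau_{3\nu+2}\le p^{-2\nu}<1/(bq)$, and \eqref{eq2b} finishes this case.

Now let $d=qs$ with $q=p^\nu$ and $s\ge2$, so that $\sigma=b=1$ and $s^m\ge2q$. If the assertion fails, then \eqref{eq2b} shows that $\tau_i\ge1/q$ for all $i\le5m+2$. Put $n:=3m+2$. We derive the contradiction $P_{n+1}\in L$ in three steps.

\emph{Step 1: an auxiliary curve.} Give $X,Y$ weight $1$ and $T$ weight $d$. Let $\widehat g\in L[T]((1/X))$ be the monic $s^m$-th root of $f_T^m(X)$, and let $g\in L[T,X]$ be its polynomial part. The part of $\widehat g$ of top weight is $X^{q^m}(1+T/X^d)^{q^{m-1}/s}$, whose polynomial part is $X^{q^m}$. Hence
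\begin{equation}\label{eq2c}
G(X,Y):=g(X+Y)-g(X)=Y^{q^m}+(\text{terms of weight less than }q^m).
\end{equation}
Let $i\in\{n,n+m\}$. Since $N_i>q^m$, the polynomial parts of $\widehat g(U_i)=U_{i+m}^{1/s^m}$ and $\widehat g(V_i)=V_{i+m}^{1/s^m}$ in $L((1/T))$ are $g(U_i)$ and $g(V_i)$. The difference of the two series has degree $N_{i+m}(s^{-m}-\tau_{i+m})<0$. Thus $G(U_i,P_i)=0$.

Let $F\in L[T,X,Y]$ be an irreducible factor of $G$, monic in $Y$, with $F(U_n,P_n)=0$. Put $X_i:=f_T^i(X)$ and $Y_i:=f_T^i(X+Y)-X_i$. The polynomial $G(X_m,Y_m)$ also vanishes at $(U_n,P_n)$. Its resultant with $F$ with respect to $Y$ is therefore divisible by $X-U_n(T)$. This resultant has weight at most $q^{2m}d^m<N_n$, so it is zero. We conclude that $F$ divides $G(X_m,Y_m)$.

\emph{Step 2: a finiteness property.} Equip $\overline{L(T)}$ with an absolute value that is trivial on $L$ and has $|T|=C^d$ for some $C>1$. Let $\mathcal Z$ be the plane curve $F=0$ over this field. We claim that $|Y_1|$ takes only finitely many values on the points of $\mathcal Z$ with $|X|<C$.

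At such a point, $|X_i|=C^{d^i}$ for $i\ge1$. View $G$ as a polynomial in $Y$. Its coefficients have weight less than $q^m<d^m$, so in each nonzero one the highest power of $X$ dominates at $X=X_m$. Hence the Newton polygon of $G(X_m,\cdot)$ does not depend on the point, and $|Y_m|$ takes finitely many values. Next, $Y_{i+1}=\sum_{l\ge1}f^{[l]}(X_i)Y_i^l$, and for $i\ge1$ the numbers $|f^{[l]}(X_i)|$ do not depend on the point. Either $|Y_i|$ is one of the finitely many values at which two terms have the same size, or $|Y_i|$ is determined by $|Y_{i+1}|$. The claim follows by descending induction.

\emph{Step 3: conclusion.} For $R>0$, let $\rho_0(R)$ and $\rho_1(R)$ be the suprema of $|Y|$ and $|Y_1|$ over the points of $\mathcal Z$ with $|X|\le R$. Let $Z^r+\sum_{j=1}^rb_jZ^{r-j}$ be the characteristic polynomial of $Y_1$ on the free $L[T,X]$-module $L[T,X,Y]/(F)$. Then
\begin{equation*}
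\rho_1(R)=\max_j\sup_{|x|\le R}|b_j(x)|^{1/j},
\end{equation*}
and there is a similar formula for $\rho_0$. So both functions are continuous, and for $R$ in the value group the suprema are attained at points with $|X|=R$. By Step 2, $\rho_1$ is constant on $(0,C)$. By \eqref{eq2c}, $\rho_0(C)<C$.

Suppose that $\rho_0(1)>1$, so that $\rho_1(1)=\rho_0(1)^d$. The ratio $\theta=\log\rho_0(R)/\log R$ tends to infinity as $R\to1^+$ and is less than $1$ at $R=C$. Choose $R\in(1,C)$ in the value group with $1-1/q<\theta<1$. At a point with $|X|=R$ and $|Y|=R^\theta$, the term $c_*X^{d-q}Y^q$ dominates in $Y_1=D_Yf(X)$. Hence
\begin{equation*}
\rho_1(R)\ge R^{d-q+q\theta}>\rho_0(R)^d\ge\rho_1(1),
\end{equation*}
which is impossible. Thus $\rho_0(1)\le1$, and $\rho_1(R)=\rho_1(1)\le1$ for $1<R<C$. This forces every $b_j\in L[T,X]$ to lie in $L$. Since $P_{n+1}=Y_1(U_n,P_n)$ is a root of the characteristic polynomial, $P_{n+1}\in L$.
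\end{proof}

\subsection{Comparison of local heights}\label{Sub23}

Suppose that $(f,0,\beta)$ is not isotrivial, and let $\Lambda$ be a nonempty finite subset of $\Prep(f;0,\beta)$. Then $f\notin k[X]$, since otherwise $\Lambda\subset k$ and $\beta\in k$. Let $K\subset L$ be a finitely generated extension of $k$ containing $\Lambda$, $\beta$ and the roots of $f$. The prime divisors of a normal projective model of $K$, weighted by their degrees, give a set $\Omega_K$ of nonarchimedean absolute values satisfying the product formula. Only the elements of $k$ are integral at every $v\in\Omega_K$. Put
\begin{equation*}
C_v:=\max\Bigl(1,\max_{f(\xi)=0}|\xi|_v\Bigr),\quad h:=\sum_{v\in\Omega_K}\log C_v>0.
\end{equation*}
We work in a complete algebraically closed extension $\mathbb C_v$ of $(K,|\cdot|_v)$, and omit the index $v$ when it is fixed. Define
\begin{equation*}
g_n(t):=N_n^{-1}\log\max(C,|U_n(t)|),\quad M_n:=\{t\in\mathbb C_v:|U_n(t)|\le C\},
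\end{equation*}
and define $g_n'$ and $M_n'$ in the same way from $V_n$. We have $|f(z)|=|z|^d$ for $|z|>C$, and $|f(z)|\le C^d$ otherwise. It follows that $\Lambda\subset M_n\cap M_n'$ for all $n$, that $|e|\le C$, and that
\begin{equation}\label{eq2d}
g_j=\max(g_n,N_j^{-1}\log C),\quad g_j'=\max(g_n',N_j^{-1}\log C)\quad(j\le n).
\end{equation}

For a closed disc $\BB=\disc(z,r)$, the supremum norm $|H|_\BB=\max_i|H^{[i]}(z)|r^i$ is multiplicative. The right derivative of $\log|H|_\BB$ with respect to $\log r$ is the number of roots of $H$ in $\BB$, and $H(\BB)$ is a disc of radius $\max_{i\ge1}|H^{[i]}(z)|r^i$.

The set $M_n$ is a disjoint union of finitely many discs $\DD$ with $|U_n|_\DD=C$, which we call its \emph{components}. Let $\delta(\DD)\ge1$ be the number of roots of $U_n$ in $\DD$. Factoring $U_n$ gives
\begin{equation}\label{eq2e}
\sum_\DD\delta(\DD)\log|T-t|_\DD=N_ng_n(t)\quad(t\in\mathbb C_v).
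\end{equation}
If a disc $\BB$ contains a component $\DD$ of $M_j$ and $n\ge j$, then \eqref{eq2d} and continuity in the radius give $|U_n|_\BB=|U_j|_\BB^{N_n/N_j}$. In particular, $U_n$ has $\delta(\DD)N_n/N_j$ roots in $\DD$.

The next estimate adapts the energy method of Favre and Rivera-Letelier \cite{FRL06} and Fili \cite{Fil17}, which is also the basis of \cite{DKY20}.

\begin{proposition}\label{prop24}
Suppose that $|\Lambda|=d^J$ with $J\ge1$. Then there are numbers $\epsilon_v\ge0$ such that $|g_n-g_n'|\le\epsilon_v$ on $\mathbb C_v$ for all $n\le J+1$, and
\begin{equation*}
\sum_v\epsilon_v\le2(d-1)Jd^{-J/2}h.
\end{equation*}
\end{proposition}

\begin{proof}
By \eqref{eq2d}, it suffices to treat $n=J+1$. Put $N:=d^J$ and $\rho:=C^{1-(d-1)J}$. Since $f$ is $C^{d-1}$-Lipschitz on $\disc(0,C)$, all components of $M_n$ and $M_n'$ have radius at least $\rho$.

Set $\langle\disc(z,r),\disc(z',r')\rangle:=\log\max(r,r',|z-z'|)$, and extend this bilinearly to formal real combinations of discs. If $\mu=\sum a_i\BB_i$ and $\sum a_i=0$, then
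\begin{equation*}
\|\mu\|^2:=-\langle\mu,\mu\rangle=\int_0^\infty\sum_{\BB\text{ of radius }r}\Bigl(\sum_{\BB_i\subseteq\BB}a_i\Bigr)^2\frac{dr}r\ge0.
\end{equation*}
Let $\mu_U:=N^{-1}\sum\delta(\DD)\DD$, summed over the components of $M_n$. Define $\mu_V$ likewise from $V_n$, and put $\mu_\Lambda:=N^{-1}\sum_{\lambda\in\Lambda}\disc(\lambda,\rho)$. By \eqref{eq2e}, $\langle\mu_U,\disc(t,\rho)\rangle=g_n(t)$ and $\langle\mu_U,\mu_U\rangle=\langle\mu_U,\mu_\Lambda\rangle=N^{-1}\log C$. Hence
\begin{equation*}
\|\mu_\Lambda-\mu_U\|^2\le\mathcal E_v:=\frac1N\log\frac C\rho-\frac1{N^2}\sum_{\lambda\ne\lambda'}\log|\lambda-\lambda'|,
\end{equation*}
and the same bound holds for $\mu_V$. For $|t|\le C$, the Cauchy--Schwarz inequality gives
\begin{equation*}
|g_n(t)-g_n'(t)|=|\langle\mu_U-\mu_V,\disc(t,\rho)-\disc(0,C)\rangle|\le\epsilon_v:=2\sqrt{\mathcal E_v\log(C/\rho)}.
\end{equation*}
For $|t|>C$, the left side is zero. The product formula gives $\sum_v\mathcal E_v=(d-1)Jh/N$, and a second application of Cauchy--Schwarz bounds $\sum_v\epsilon_v$.
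\end{proof}

\subsection{Polynomials of nearly minimal norm}\label{Sub24}

For $0\ne H\in\mathbb C_v[T]$ of degree $m$, put
\begin{equation*}
\|H\|_n:=\sup_{M_n}|H|,\quad\omega_n(H):=\log\|H\|_n-\log|\lc H|-\frac m{N_n}\log C.
\end{equation*}
We say that $H$ is \emph{equidistributed on $M_n$} if each component $\DD$ of $M_n$ contains exactly $m\delta(\DD)/N_n$ roots of $H$. In that case, comparison with the factorization of $U_n$ gives $|H|_\DD=|\lc H|\,C^{m/N_n}$ for every component $\DD$.

Part (a) below is the Bernstein--Walsh inequality; compare \cite[Lemma 2.3]{LN26}.

\begin{lemma}\label{lem25}
Let $H$ be as above.
\begin{enumerate}[label=(\alph*)]
\item We have $\log|H(t)|\le\log\|H\|_n+m(g_n(t)-N_n^{-1}\log C)$ for all $t$. Hence $0\le\omega_1(H)\le\omega_2(H)\le\cdots$.
\item If $\omega_{n+1}(H)<N_{n+1}^{-3}\log C$, then $H$ is equidistributed on $M_n$.
\end{enumerate}
\end{lemma}

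\begin{proof}
(a) Write $\prod_{U_n(t)=Z}(X-H(t))=\sum_ib_i(Z)X^{N_n-i}$. Then $b_i$ is a polynomial of degree at most $im/N_n$, bounded by $\|H\|_n^i$ on $\disc(0,C)$. So $|b_i(Z)|\le\|H\|_n^i\max(1,|Z|/C)^{im/N_n}$, which gives the bound for the roots $H(t)$. The inequalities for $\omega_n$ follow by letting $t\to\infty$ and from \eqref{eq2d}.

(b) Assume that $H$ is monic, and write $N=N_{n+1}$ and $\omega=\omega_{n+1}(H)$. For a disc $\BB$, put
\begin{equation*}
\psi(\BB):=\log|H|_\BB-\frac mN\log|U_{n+1}|_\BB,\quad
a(\BB):=\frac mN\#\{\text{roots of }U_{n+1}\text{ in }\BB\}-\#\{\text{roots of }H\text{ in }\BB\}.
\end{equation*}
By (a), $\psi\le\omega$ on the components of $M_n$ and of $M_{n+1}$. By \eqref{eq2e}, $\sum\delta(\DD)\psi(\DD)\ge0$, where $\DD$ runs over the components of $M_n$. Thus $\psi(\DD)\ge-(N_n-1)\omega$ for each of them.

If $H$ is not equidistributed, then $a(\DD)>0$ for some such $\DD$, because $\sum a(\DD)\ge0$. Since $a$ is additive, we can pass repeatedly to a smaller disc on which $a$ is positive. This produces a root $z\in\DD$ of $U_{n+1}$ such that $a(\BB)>0$, and hence $a(\BB)\ge1/N$, whenever $z\in\BB\subseteq\DD$. Let $\DD'$ be the component of $M_{n+1}$ containing $z$. From $\DD$ to $\DD'$, the norm of $U_{n+1}$ drops from $C^d$ to $C$, so the logarithm of the radius drops by at least $N^{-1}\log C$. The slope of $\psi$ is $-a$, and therefore
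\begin{equation*}
\omega\ge\psi(\DD')\ge-(N_n-1)\omega+N^{-2}\log C.
\end{equation*}
This contradicts the hypothesis.
\end{proof}

We also need to control the variation of $U_n$ and $V_n$ on small discs.

\begin{lemma}\label{lem26}
Let $n\ge1$.
\begin{enumerate}[label=(\alph*)]
\item For $i\ge1$, the polynomials $U_n^{[i]}$ and $V_n^{[i]}$ have degree at most $\sigma N_n$.
\item If $C>1$ and $\BB\subseteq M_{n+2}\cap M_{n+2}'$ is a disc, then $U_n(\BB)$ and $V_n(\BB)$ have radius at most $C^{-1/(d-1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $U_n$; the argument for $V_n$ is the same. The polynomials $Z_n:=U_n(T+S)-U_n(T)$ satisfy $Z_1=S$ and $Z_{n+1}=(D_{Z_n}f)(U_n)+S$. By \eqref{eq2a} and induction, $\deg_TZ_n\le\sigma N_n$, which proves (a).

For $j\le n+2$, let $\varrho_j\le C$ be the radius of $U_j(\BB)$. Let $j\le n+1$ and $x\in U_j(\BB)$, and let $i$ be the number of roots of $f$ at distance less than $C$ from $x$. Since $|f(x)|\le C$, we have $i\ge1$. Since $f$ vanishes at $0$ and at a point of absolute value $C$, we have $i\le d-1$. Now $|f^{[i]}(x)|=C^{d-i}$ and $f(U_j)=U_{j+1}-T$, so
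\begin{equation*}
C\varrho_j^{d-1}\le C^{d-i}\varrho_j^i\le\max(\varrho_{j+1},\varrho_1).
\end{equation*}
This gives first $\varrho_j\le1$ for all $j\le n+1$, and then $\varrho_n\le C^{-1/(d-1)}$.
\end{proof}

\section{The uniform bound and its optimality}\label{Sec3}

Keep the notation of Proposition \ref{prop24}, assume that $e\notin E_f$, and put $\eta_v:=\epsilon_v+d^{-J}\log C_v$. We first show that $|P_n|$ is essentially bounded by $|U_n|^\sigma$ away from $M_{n-2}$. For $j\le n$, define $W_{n,j}:=\|P_n\|_j\,C^{-\sigma N_n/N_j}$, so that
\begin{equation}\label{eq3a}
\log W_{n,j}=\omega_j(P_n)+\log|u_n|-\tau_n\frac{N_n}{N_j}\log C.
\end{equation}

\begin{lemma}\label{lem31}
Suppose that $C>1$, $1\le j\le n-2$ and $n\le J$. Then
\begin{equation}\label{eq3b}
\max\bigl(W_{n,j}^d,\,|c_*|W_{n,j}^q\bigr)\le\max\bigl(W_{n+1,j},\,C^{-N_{n-2}/N_j}\max(1,W_{n,j})^d\bigr)
\end{equation}
and $\log W_{n,j}\le N_n\eta_v$.
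\end{lemma}

\begin{proof}
Take a component of $M_j$ on which $\|P_n\|_j$ is attained, and enlarge it to a disc $\BB$. As the radius grows, $w:=|P_n|_\BB/|U_n|_\BB^\sigma$ varies continuously from $W_{n,j}$ and tends to $0$. So $w$ takes every value in $(0,W_{n,j})$.

Expand $P_{n+1}=(D_{P_n}f)(U_n)$ into monomials $U_n^iP_n^l$, and divide all norms on $\BB$ by $|U_{n+1}|_\BB^\sigma=|U_n|_\BB^{d\sigma}$. By Lemma \ref{lem25}(a), $P_{n+1}$ then has size at most $W_{n+1,j}$. For all but finitely many $w$, the terms with $i+l\sigma=d\sigma$ have distinct sizes, so their sum has size at least $\max(w^d,|c_*|w^q)$. Every other term has $i+l\sigma\le d\sigma-1/b$, and so has size at most $C^d|U_n|_\BB^{-1/b}\max(1,w)^d$. Since $|U_n|_\BB\ge C^{N_n/N_j}$, $N_n/N_j\ge d^2$ and $b\le d-1$, we have $C^d|U_n|_\BB^{-1/b}\le C^{-N_{n-2}/N_j}$. Letting $w\to W_{n,j}$ proves \eqref{eq3b}.

If $W_{n,j}>1$, then \eqref{eq3b} gives $W_{n+1,j}\ge W_{n,j}^d$. Iterating, and using Lemma \ref{lem25}(a) and Proposition \ref{prop24}, we obtain
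\begin{equation*}
d^{J+1-n}\log W_{n,j}\le\log W_{J+1,j}\le\log\|P_{J+1}\|_{J+1}\le\log C+d^J\epsilon_v=d^J\eta_v.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{thm11}}\label{Sub31}

By Lemma \ref{lem21}, it remains to bound $|\Prep(f;0,\beta)|$ when (iii) fails. By Proposition \ref{prop23}, there is an integer $n_1\ge4$ such that the recurrences \eqref{eq2b} hold for all $n\ge n_1$ and
\begin{equation*}
n_1\tau_{n_1}\le d^{-20}.
\end{equation*}
Since $d/q\ge2$ and $q\le p^\nu$, we have $\log d/\log(d/q)\le1+\nu\log_2p$. Hence we may take $n_1=O(1+\nu\log p)$, with an effective absolute constant. Put $J:=60n_1$, and suppose that $\Prep(f;0,\beta)$ contains a set $\Lambda$ with $d^J$ elements. We derive a contradiction in three steps.

\emph{Step 1: choice of a place.} Proposition \ref{prop24} gives $\sum_v\eta_v\le d^{-20n_1}h$. For $n_1\le n\le8n_1$, put
\begin{equation*}
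\gamma_{n,v}:=d^2\tau_n\log C_v+N_n\eta_v-\log|u_n|_v.
\end{equation*}
If $C_v>1$, then \eqref{eq3a} and Lemma \ref{lem31} give $\gamma_{n,v}\ge\omega_{n-2}(P_n)\ge0$. If $C_v=1$, then $P_n$ has $v$-integral coefficients, and again $\gamma_{n,v}\ge0$. Since $\tau_n\ge1/(bN_n)\ge d^{-n}$, the product formula gives $\sum_v\gamma_{n,v}\le2d^2\tau_nh$. Therefore
\begin{equation*}
\sum_v\Bigl(d^{20n_1}\eta_v+\sum_{n=n_1}^{8n_1}\frac{\gamma_{n,v}}{2d^2\tau_n}\Bigr)\le8n_1h.
\end{equation*}
Fix a place with $C>1$ at which the expression in parentheses is at most $8n_1\log C$. At this place, for $n_1\le n\le8n_1$,
\begin{equation}\label{eq3c}
\omega_{n-2}(P_n)\le d^{-14}(q/d)^{n-n_1}\log C,\quad\log|u_n|\ge-d^{-14}\log C,\quad N_n\eta_v\le d^{-14}\log C.
\end{equation}

\emph{Step 2: exact equidistribution.} Let $n_1\le n\le2n_1$ and $j=n-2$. For $n\le i<4n$, write $R=N_{i-2}/N_j\ge1$. By \eqref{eq2b}, \eqref{eq3a}, \eqref{eq3c} and Lemma \ref{lem31},
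\begin{equation*}
|c_*|W_{i,j}^q\ge|u_{i+1}|\,C^{-d^3\tau_{i+1}R}\ge C^{-d^{-14}-d^{-17}R}>C^{-R+d^{-14}}\ge C^{-R}\max(1,W_{i,j})^d.
\end{equation*}
So \eqref{eq3b} gives $|c_*|W_{i,j}^q\le W_{i+1,j}$. By \eqref{eq2b} and \eqref{eq3a}, this says that $q\,\omega_j(P_i)\le\omega_j(P_{i+1})$. Hence
\begin{equation*}
\omega_{n-2}(P_n)\le q^{-3n}\omega_{4n-2}(P_{4n})\le d^{-3n}\log C<N_{n-2}^{-3}\log C.
\end{equation*}
By Lemma \ref{lem25}(b), $P_n$ is equidistributed on $M_{n-3}$.

\emph{Step 3: the smallest components.} For each $j$, choose a component $\DD_j$ of $M_j$ of least radius. Denote this radius by $r_j$, and put $\delta_j:=\delta(\DD_j)$. We claim that
\begin{equation}\label{eq3d}
\delta_{n+3}\le d^{-9}\delta_{n-3}\quad(n_1\le n\le2n_1).
\end{equation}
This is impossible: starting from $\delta_{n_1-3}<d^{n_1}$, we can apply \eqref{eq3d} more than $n_1/6$ times in succession, and we reach a positive integer less than $1$. So it suffices to prove the claim.

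Write $\DD=\DD_{n-3}$. By Step 2, the numbers of roots of $U_n$ and $P_n$ in $\DD$ are $d^3\delta_{n-3}$ and $\theta_nd^3\delta_{n-3}$. Let $i\ge1$ be the largest power of $p$ dividing both. It divides the positive integer $b(\sigma-\theta_n)d^3\delta_{n-3}$, so
\begin{equation}\label{eq3e}
i\le d^{-16}\delta_{n-3}.
\end{equation}
Choose $H\in\{U_n,P_n\}$ whose number $\delta$ of roots in $\DD$ is not divisible by $pi$. Then $\binom\delta i\ne0$ in $\F_p$. In the expansion of $H$ at a point of $\DD$, the term of degree $\delta$ attains $|H|_\DD$. Also $|U_n|_\DD=C^{d^3}$ and $|P_n|_\DD=|u_n|C^{d^3\theta_n}$. Together with \eqref{eq3c}, these facts give
\begin{equation}\label{eq3f}
|H^{[i]}|_\DD\,r_{n-3}^i\ge|H|_\DD\ge C^{d^3\sigma-2d^{-14}}.
\end{equation}

On the other hand, $M_{n+3}\subseteq M_{n+2}'$ by Proposition \ref{prop24}, \eqref{eq2d} and \eqref{eq3c}. By the minimality of $r_{n+3}$, the disc $\disc(t,r_{n+3})$ lies in $M_{n+3}$ for \emph{every} $t\in M_{n+3}$. Lemma \ref{lem26}(b) therefore gives $\|H^{[i]}\|_{n+3}\,r_{n+3}^i\le C^{-1/(d-1)}$. By Lemmas \ref{lem25}(a) and \ref{lem26}(a),
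\begin{equation*}
|H^{[i]}|_\DD\,r_{n+3}^i\le C^{d^3\sigma-1/(d-1)}.
\end{equation*}
Comparison with \eqref{eq3f} yields $i\log(r_{n-3}/r_{n+3})\ge d^{-1}\log C$.

Finally, the component of $M_{n-3}$ containing $\DD_{n+3}$ has radius at least $r_{n-3}$. From $\DD_{n+3}$ to that component, $\log|U_{n+3}|_\BB$ increases from $\log C$ to $d^6\log C$ with slope at least $\delta_{n+3}$. Hence $\delta_{n+3}\log(r_{n-3}/r_{n+3})\le d^6\log C$. We obtain $\delta_{n+3}\le d^7i$, and \eqref{eq3d} follows from \eqref{eq3e}. This proves that $|\Prep(f;0,\beta)|<d^{60n_1}$.\qed

\subsection{Proof of Theorem \ref{thm12}}\label{Sub32}

Let $L=\overline{k(t)}$ with $t$ transcendental. In both constructions below, $\alpha=0$, $f(0)=0$, and $\beta$ is any solution of $f(\beta)=1$. We will have $f'(0)\notin k$, so that the triple is not isotrivial, and $1\notin E_f$, so that in particular $f$ is non-additive. Theorem \ref{thm11} then shows that $\Prep(f;0,\beta)$ is finite.

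First choose a set $R\subset k$ of $d$ elements with $0\in R$ and $1\le|R\setminus(R-1)|\le2$. One can take a union of cosets of $\F_p$ and of one or two proper segments of cosets. Let $f=t\prod_{r\in R}(X-r)$. Then $f'(0)\notin k$, and $D_1f$ is nonzero but has a root, so $1\notin G_f$. For $\lambda\in R\cap(R-1)$, both $0$ and $\beta$ are mapped by $f_\lambda^2$ to the fixed point $\lambda$. Hence $B_p(d)\ge d-2$.

Next let $1\le j\le\nu$ and $m=d/p^j$. Suppose that $\chi\in k[Z]$ has degree $m$, that $\chi(0)=0$ and $\chi(1)=1$, and that $D_1\chi$ is nonconstant. Let $G$ be the $\F_p$-span of $1,t,\ldots,t^{j-1}$, and set
\begin{equation*}
Q(X):=\prod_{g\in G}\frac{X-g}{t^j-g},\qquad f(X):=tX-t^{j+1}\chi(Q(X)).
\end{equation*}
Here $Q$ is Carlitz's additive polynomial with kernel $G$, normalized by $Q(t^j)=1$. We have $\deg f=d$, $f(0)=f(t^j)=0$, and $D_gf=tg$ for $g\in G$. Thus $\Delta_f^j(1)=t^j$, while $D_{t^j}f=t^{j+1}(1-(D_1\chi)\circ Q)$ is nonconstant. So $1\notin E_f$.

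Let $\lambda$ be a root of $U_{j+1}=f_T^{j+1}(0)$. Then $0$ is periodic under $f_\lambda$ and $f_\lambda^{j+1}(\beta)=t^j$. Since $f_\lambda(t^j)=f_\lambda(0)$, we have $\lambda\in\Prep(f;0,\beta)$.

To see that these $d^j$ roots are distinct, take an absolute value on $L$ with $|t|>1$. The polynomial $t^{-j-1}f(t^jX)$ has integral coefficients and reduces to $X-\chi(X^{p^j})$, which has degree $d$ and derivative $1$. Hence the finite orbit of $0$ lies in the disc $|x|\le|t|^j$, and $|f'(x)|=|t|$ on this disc. In particular, $f'(0)\notin k$. The relation $U_{i+1}'=f'(U_i)U_i'+1$ now gives $|U_{j+1}'(\lambda)|=|t|^j\ne0$. Therefore $B_p(d)\ge d^j$.

If $d$ is not a power of $p$ and $\nu\ge1$, take $j=\nu$ and $\chi=Z^m$. If $d=p^\nu$ with $\nu\ge3$, take $j=\nu-2$ and $\chi=\xi Z^m+(1-\xi)Z^{m-1}$ with $\xi\in k\setminus\{0,1\}$. The remaining cases are covered by $B_p(d)\ge d-2$. Finally, $\max(d-2,d^{\nu-2})\ge d^{(1+\nu)/8}$ for $d\ge4$. The upper bound follows from Theorem \ref{thm11}, since in the additive case $\Prep(f;\alpha,\beta)$ is empty or equal to the infinite set $\PP_f(\alpha)$.\qed

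\section{Polynomials with constant coefficients}\label{Sec4}

In this section we prove Theorem \ref{thm13}. Denote the given polynomial by $f_0\in k[X]$. After scaling by an element of $k^*$ and translating the parameter, we may assume that $f_0$ is monic and $f_0(0)=0$. The numbers $A_i,q_i,\sigma,\kappa,q$ now refer to $f_0$, and $A:=\max_iA_i\le d-1$. We apply Subsections \ref{Sub21} and \ref{Sub23} to $f(X):=f_0(X+\alpha)-f_0(\alpha)$, taking $K$ to contain $\alpha$. Then $P_{n+1}=(D_{P_n}f_0)(U_n+\alpha)$.

Let $\Lambda$ be a set of $N\ge1$ common parameters. Then $\alpha\notin k$, and \eqref{eq2a} gives $C_v=\max(1,|\alpha|_v^\sigma)$. At a place with $|\alpha|>1$, write $\lg x:=\log|x|/\log|\alpha|$. For $\lambda\in\Lambda$ and $n\ge1$, we have
\begin{equation}\label{eq4a}
\lg U_n(\lambda)\le\sigma,\quad\lg P_n(\lambda)\le\sigma,\quad\lg(U_n(\lambda)+\alpha)=1,
\end{equation}
where the last equality holds because $|f(U_n(\lambda))|\le C<|\alpha|^d$.

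Let $\VV\in K^*$ be the Vandermonde determinant of $\Lambda$. Then $|\VV|_v\le1$ if $|\alpha|_v\le1$. For any monic $Q_j\in\mathbb C_v[T]$ of degree $j$, we have $\VV=\det(Q_j(\lambda))$, so
\begin{equation}\label{eq4b}
\frac1N\lg\VV\le\frac1N\sum_{j=0}^{N-1}\max_{\lambda\in\Lambda}\lg Q_j(\lambda).
\end{equation}
We choose the $Q_j$ differently at different places. For $m\ge1$ and $0\le j<N$, the average of $j\bmod m$ is at most $(m-1)/2$, and the average of $\lfloor j/m\rfloor$ is at least $(N-m)/(2m)$.

\subsection{The case $e\notin k$}\label{Sub41}

Suppose that $N=5d^2$. Write $D_Yf_0(X)=\sum_{j\le A}b_j(Y)X^j$ and $u:=b_A(e)=\lc P_2\ne0$. We claim that
\begin{equation}\label{eq4c}
\frac1N\log|\VV|_v+(d+1)\log|u|_v\le0
\end{equation}
for every $v$, with strict inequality when $|e|_v>1$. Since $e\notin k$, this contradicts the product formula. The claim is clear if $|\alpha|_v\le1$, as then $|e|_v\le1$. So let $|\alpha|>1$.

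Suppose first that $|e|\le1$. Applying \eqref{eq4a} to $P_2(\lambda)=\sum_jb_j(e)(\lambda+\alpha)^j$ gives $\lg u\le\max(\sigma-A,-1)$. This is at most $-\sigma$, since $A=1$ implies $\sigma=1/(d-1)\le1/2$. Using the polynomials $U_1^iU_2^jU_3^l$ with $i,j<d$ and $l<5$ in \eqref{eq4b}, we get $N^{-1}\lg\VV\le(d+1)\sigma$. This proves \eqref{eq4c}.

Now suppose that $\theta:=\lg e\in(0,\sigma]$. Let $A'\le A''$ be the least and the greatest $j$ maximizing $j+\theta\deg b_j$, and put $q':=\deg b_{A'}$ and $q'':=\deg b_{A''}$. Let $H$ be the monic factor of $P_2$ formed by its roots on the circle $|T+\alpha|=|\alpha|$. By the Newton polygon, $H$ has degree $m:=A''-A'\le d-1$, and $\lg(P_2/H)=A'+q''\theta$ on that circle. Hence
\begin{equation*}
\lg H\le-\varpi\text{ on }\Lambda\quad\text{and}\quad\lg u\le q''\theta\le\varpi+\sigma,\qquad\text{where }\varpi:=A'+q''\theta-\sigma.
\end{equation*}

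If $\theta<\sigma$, then $A_\kappa+q\theta>d\theta$, so $A'\ge1$ and $\varpi>0$. This forces $m\ge1$, and hence $q'>q''\ge1$. Since $\theta<1$, the pair $(A',q')$ is one of the pairs $(A_i,q_i)$. So $q'\mid A'$, $A'\ge2$ and $\varpi\ge\sigma$. If $\theta=\sigma$, then $A'=0$, $m=A_\kappa\ge1$ and $\varpi=(q-1)\sigma$. Thus $\varpi\ge\sigma$ unless $\theta=\sigma$ and $q=1$. When $\varpi\ge\sigma$, we have $\lg u\le2\varpi$, and the polynomials $T^iH^l$ with $i<m$ give
\begin{equation*}
\frac1N\lg\VV\le\sigma\frac{m-1}2-\varpi\frac{N-m}{2m}\le\frac\varpi2\Bigl(m-\frac Nm\Bigr)\le-(2d+3)\varpi.
\end{equation*}
So \eqref{eq4c} holds strictly.

It remains to treat $\theta=\sigma$ and $q=1$. Here $A=\deg f_0'=\sigma(d-1)$ and $|u|=C$. Each root $\xi$ of $f$ has $|\xi+\alpha|=|\alpha|$, and hence $|f'(\xi)|=C^{d-1}$. So the $d$ roots of $f$ are at mutual distance $C$. Each $\lambda\in\Lambda$ has $|P_2(\lambda)|<|u|C^A$, so it is at distance less than $C$ from one of the $A<d$ roots of $P_2$. Thus some root $\xi$ of $f$ satisfies $|\lambda-\xi|=C$ for all $\lambda\in\Lambda$.

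On $\disc(0,C)$, the normalized reductions of $U_2$ and $U_3$ are those of $f$ and $f^d$. So the open disc $|T-\xi|<C$ contains one root of $U_2$ and $d$ roots of $U_3$. Removing these roots leaves monic polynomials $H_2$ and $H_3$ of degrees $d-1$ and $d(d-1)$, with $\lg H_2\le0$ and $\lg H_3\le-(d-1)\sigma$ on $\Lambda$. The polynomials $T^iH_2^jH_3^l$ with $i<d-1$ and $j<d$ give
\begin{equation*}
\frac1N\lg\VV\le\sigma\frac{d-2}2-\sigma\frac{N-d(d-1)}{2d}=-\frac32(d+1)\sigma.
\end{equation*}
Again \eqref{eq4c} holds strictly. Hence $|\Prep(f_0;\alpha,\beta)|<5d^2$.

\subsection{The case $e\in k$}\label{Sub42}

Since $e\notin E_{f_0}$, there is a least $n$ with $c:=P_n\notin G_{f_0}$, and $c\in k^*$. By \eqref{eq4a}, every $\lambda\in\Lambda$ satisfies
\begin{equation*}
1\le\deg D_cf_0=\lg P_{n+1}(\lambda)\le\sigma.
\end{equation*}
Thus $\sigma=1$ and $D_cf_0=aX+a'$ with $a\ne0$. For $g\in G_{f_0}$, we get $ag=D_gD_cf_0=D_cD_gf_0=0$. Hence $G_{f_0}=\{0\}$ and $c=e$, so $\deg D_ef_0=1$. Since $d\ge3$, this forces $p\mid d$. Since $D_eD_ef_0=ae\ne0$, the prime $p$ is odd. So $3\le q=p^\nu<d$.

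Suppose that $N=d^3$, and fix a place with $|\alpha|=C>1$. On a component $\DD$ of $M_2$, we have $|T+\alpha|=C$ everywhere, so $P_2/\alpha$ reduces to a nonzero constant $\varepsilon$. The function $(U_2+\alpha)/\alpha$ reduces to a polynomial $z$ of degree $\delta(\DD)$. Therefore $P_3/\alpha^d$ reduces to $(z+\varepsilon)^d-z^d$, which has degree $(d-q)\delta(\DD)$.

Let $H$ be the monic factor of $P_3$ formed by its roots in $M_2$. We have shown that $H$ has degree $m:=d(d-q)$ and is equidistributed on $M_2$. So $|H|_\DD=C^{d-q}$ and $|P_3|_\DD=C^d$, and $P_3/H$ has constant absolute value $C^q$ on $M_2$. By \eqref{eq4a}, $\lg H\le1-q\le-2$ on $\Lambda$. Using the polynomials $U_1^iU_2^jH^l$ with $i<d$ and $j<d-q$ in \eqref{eq4b}, we obtain
\begin{equation*}
\frac1N\lg\VV\le(d-1)-\frac{N-m}m=d-\frac{d^2}{d-q}<0.
\end{equation*}
This holds at every place with $|\alpha|_v>1$, contrary to the product formula. Hence $|\Prep(f_0;\alpha,\beta)|<d^3$, which completes the proof of Theorem \ref{thm13}.\qed

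\begin{thebibliography}{DKY20}

\bibitem[BD11]{BD11}
M. Baker and L. DeMarco, Preperiodic points and unlikely intersections, Duke Math. J. 159 (2011), 1--29.

\bibitem[DKY20]{DKY20}
L. DeMarco, H. Krieger and H. Ye, Uniform Manin--Mumford for a family of genus 2 curves, Ann. of Math. (2) 191 (2020), 949--1001.

\bibitem[FRL06]{FRL06}
C. Favre and J. Rivera-Letelier, \'Equidistribution quantitative des points de petite hauteur sur la droite projective, Math. Ann. 335 (2006), 311--361.

\bibitem[Fil17]{Fil17}
P. Fili, A metric of mutual energy and unlikely intersections for dynamical systems, preprint, 2017.

\bibitem[Fu26]{Fu26}
H. Fu, Uniform unlikely intersections for unicritical polynomials, \'Epijournal G\'eom. Alg\'ebrique 10 (2026), arXiv:2009.12251.

\bibitem[Ghi26]{Ghi26}
D. Ghioca, Simultaneously preperiodic points for a family of polynomials in positive characteristic, arXiv:2402.16179.

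\bibitem[GH26]{GH26}
D. Ghioca and L.-C. Hsia, Simultaneously preperiodic points for families of polynomials in characteristic $p$, Acta Arith.

\bibitem[GY26]{GY26}
C. Gong and J. W. Yap, Non-Archimedean rigidity and uniformity for common preperiodic points, arXiv:2607.19252.

\bibitem[LN25]{LN25}
J. Lee and G. Nam, On simultaneously preperiodic points for one-parameter families of polynomials in characteristic $p$, arXiv:2509.15079.

\bibitem[LN26]{LN26}
J. Lee and G. Nam, Simultaneously preperiodic points and colliding orbits for families of polynomials in characteristic $p$, arXiv:2610.17650.

\bibitem[Run87]{Run87}
C. Runge, \"Uber ganzzahlige L\"osungen von Gleichungen zwischen zwei Ver\"anderlichen, J. Reine Angew. Math. 100 (1887), 425--435.

\end{thebibliography}

\end{document}
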